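\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Relativistic Scalar Aharonov-Bohm Scattering by Moving Solenoids:\\
Convergence of the Renormalized Born Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a relativistic spin zero particle scattered by any finite number
of thin solenoids, with fluxes of either sign, which move along arbitrary
smooth and disjoint timelike worldlines. We prove that one contact term on
each worldline, linear in the flux and independent of the motion, makes every
order of the Born series for the retarded Klein-Gordon propagator finite. The
renormalized coefficients do not depend on the radial profile used to smear
the flux. Their series converges whenever each flux is smaller than one flux
quantum, and its sum is the exact solution that vanishes on the solenoids.
This range of validity is optimal and, up to a gauge transformation, contains
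all values of the fluxes.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The scattering of a charge by a thin solenoid, solved exactly by Aharonov and
Bohm (AB) \cite{ab}, is surprisingly hard to reproduce in perturbation theory.
For spinless particles the first Born approximation misses the $s$ wave and
the second one diverges \cite{cr}. A contact interaction of critical strength
repairs both defects \cite{bl,mt}. Gomes, Malbouisson, Rodrigues and da Silva
\cite{gmrs} extended this renormalization to the Klein-Gordon equation, for
one solenoid at rest and through second order in the flux.

For a single center at rest much more is known. Hagen \cite{hagen} and Kim and
Lee \cite{kl} treated the nonrelativistic problem to all orders, and Assa and
Sever \cite{as} have recently summed the planar series for a relativistic
scalar scattered by a static Wilson line. These calculations separate the
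problem into partial waves of fixed energy. For many nonrelativistic anyons, a
nonunitary redefinition of the wave function removes the perturbative
divergences of the spectrum and relates the contact term to a magnetic moment
\cite{ouvry}. Hamiltonians with several fixed fluxes have also been
constructed nonperturbatively \cite{cf}.

When the solenoids accelerate, neither energy nor angular momentum is
conserved, and the Klein-Gordon equation no longer reduces to a stationary
Schr\"odinger equation. This situation has been studied in lowest order in the
flux, and for slow motion at finite flux \cite{jmv}. Hintz \cite{hintz} has
developed a general solvability theory for wave equations with scale invariant
singularities on timelike curves. There the boundary condition is selected by
a power weight, which in our problem must admit the behavior $r^{\alpha}$ and
exclude $r^{-\alpha}$, where $\alpha$ is the flux parameter. No weight does so
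for $\operatorname{Re}\alpha\le0$, so that theory does not apply on a disc
around the point $\alpha=0$ at which one expands.

Here we prove that the renormalization of Ref.~\cite{gmrs} works to all orders
for any number of solenoids in arbitrary motion, and that the renormalized
series converges to the exact propagator up to one flux quantum. To our
knowledge, neither the finiteness of all orders nor the convergence was known
for accelerated solenoids. Section II formulates the exact problem and shows
that no larger range is possible. Section III contains the precise statement
and its proof, which rests on an estimate that is uniform in the cutoff and
valid for complex fluxes. Section IV relates the result to field theory, and
Section V summarizes it.

\section{THE EXACT PROBLEM FOR SOLENOIDS IN ARBITRARY MOTION}

We drop the coordinate along the solenoids and work in $2+1$ dimensions, with
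signature $(-,+,+)$ and $\hbar=c=1$. The solenoids follow smooth, mutually
disjoint worldlines $\Gamma_j=\{(t,{\bf z}_j(t)):t\in\mathbb R\}$,
$j=1,\dots,N$, whose speeds are bounded by a constant smaller than one. We
denote by $\Omega$ the complement of these lines in $\mathbb R^3$ and put
$\rho=\min_j|{\bf x}-{\bf z}_j(t)|$.

Let $z(u)$ be one of the lines, parametrized by proper time. Complete
$e_0=dz/du$ to an orthonormal frame obeying $de_0/du=a_1e_1+a_2e_2$ and
$de_i/du=a_ie_0$. Every point off the line can be written in exactly one way
as
\begin{equation}
x=z(u)+r\,(e_0+e_r),\qquad e_r=e_1\cos\theta+e_2\sin\theta,\qquad r>0 .
\label{coord}
\end{equation}
These are the retarded coordinates of Newman and Unti \cite{nu}. With one such
system for each line, the covariant derivative in the field of the ideal
solenoids is
\begin{equation}
D=d+i\sum_j\alpha_j\,d\theta_j .
\label{D}
\end{equation}
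The $j$th flux is $e\Phi_j=\pm2\pi\alpha_j$, the sign being set by the
orientation of $(e_1,e_2)$, which we choose freely for each line. Any other
potential that is flat in $\Omega$ and has the same fluxes is gauge equivalent
to (\ref{D}). The gauge factor $e^{i\theta_j}$ shifts $\alpha_j$ by one unit,
and a line with $\alpha_j=0$ can be omitted. All physical cases are therefore
covered by $0<\alpha_j<1$.

The wave emitted by a source $f\in C_c^\infty(\mathbb R^3)$ obeys
\begin{equation}
(-D^\mu D_\mu+m^2)\,\phi=f\quad\text{in }\Omega ,
\label{KG}
\end{equation}
with $m\ge0$. We call $\phi$ a \emph{regular retarded solution} if it is
smooth in $\Omega$, vanishes at sufficiently early times and is bounded on
bounded sets. Its existence and uniqueness are shown in Sec.~III\,E.

For one solenoid at rest and noninteger $\alpha$ the variables separate. After
a Laplace transform in time, the coefficient of $e^{il\theta}$ is
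\begin{equation}
\hat\phi_l(s,r)=\int_0^\infty I_\nu(\kappa r_<)\,K_\nu(\kappa r_>)\,
\hat f_l(s,r')\,r'dr',\qquad \nu=|l+\alpha|,\quad\kappa=\sqrt{s^2+m^2}.
\label{static}
\end{equation}
This is the propagator built from the AB modes $J_{|l+\alpha|}$, which give
the exact amplitude used in Ref.~\cite{gmrs}.

Equation (\ref{static}) also limits what perturbation theory can achieve. Take
$f=f_1(t)f_2(r)e^{-i\theta}$, with nonzero bump functions $f_1,f_2\ge0$ and
$f_2$ supported in $r>0$. At fixed $(t,r)$ the inverse Laplace transform of
(\ref{static}) is analytic in $\nu$. Its derivative at $\nu=0$ does not vanish
identically, because $\partial_\nu(I_\nu K_\nu)=-K_0K_0$ there. Since
$\nu=|1-\alpha|$, the exact solution has a corner at $\alpha=1$. Hence no
power series in $\alpha$ can represent it on an interval $(0,\alpha_*)$ with
$\alpha_*>1$.

\section{PERTURBATIVE ANALYSIS TO ALL ORDERS}

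Let the profile $h$ be any smooth function with $0\le h\le1$ which vanishes
near $0$ and equals $1$ on $[1,\infty)$. We give the solenoids a radius
$\epsilon$ by setting $\beta_j=\alpha_jh(r_j/\epsilon)$, and we smear the
contact term with the same profile, as in Refs.~\cite{hagen,ouvry}:
\begin{equation}
D_\epsilon=d+i\sum_j\beta_j\,d\theta_j,\qquad
U_\epsilon=\sum_j\frac1{r_j}\frac{d\beta_j}{dr_j},\qquad
P_\epsilon=-D_\epsilon^\mu D_{\epsilon\mu}+m^2+U_\epsilon .
\label{reg}
\end{equation}
As $\epsilon\to0$,
\begin{equation}
U_\epsilon\longrightarrow\sum_j2\pi\alpha_j\int du\,\delta^3(x-z_j(u)),
\label{contact}
\end{equation}
which is the covariant form of the critical delta potential.

The operator $P_\epsilon$ has smooth coefficients, polynomial in
$\alpha=(\alpha_1,\dots,\alpha_N)$, and the principal part of the free wave
operator. By the standard theory of such equations \cite{bgp},
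$P_\epsilon\phi_\epsilon=f$ has a unique smooth retarded solution for every
$\alpha\in\mathbb C^N$. It is supported in the causal future of
$\operatorname{supp}f$, and the usual energy estimate shows that it is entire
in $\alpha$. Its Taylor series
\begin{equation}
\phi_\epsilon=\sum_{{\bf n}\in\mathbb N^N}\alpha^{\bf n}\,
\phi_{{\bf n},\epsilon}
\end{equation}
is the Born series, ordered in powers of the fluxes. Convergence in
$C^\infty(\Omega)$ will mean uniform convergence of every derivative on
compact subsets of $\Omega$. Our result is the following.

\medskip\noindent\textbf{Theorem.}
{\it For all worldlines, orientations and sources as in Sec.~II:

(i) Every Born coefficient $\phi_{{\bf n},\epsilon}$ converges in
$C^\infty(\Omega)$ as $\epsilon\to0$, to a limit $\phi_{\bf n}$ which does not
depend on $h$.

(ii) The series $\sum_{\bf n}\alpha^{\bf n}\phi_{\bf n}$ converges absolutely
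in $C^\infty(\Omega)$ for all complex $\alpha$ with $\max_j|\alpha_j|<1$.

(iii) If $0<\alpha_j<1$ for all $j$, its sum $\phi$ is the unique regular
retarded solution of (\ref{KG}). It tends to zero at the solenoids, and
$\phi/\rho$ and $D\phi$ are square integrable on bounded sets.}
\medskip

We first study a single line, omitting the index $j$, and then put the lines
together.

\subsection{The Klein-Gordon equation in retarded coordinates}

Put $a=a_1(u)\cos\theta+a_2(u)\sin\theta$, $a'=\partial_\theta a$,
$\xi=\ln r$ and $M=r\partial_r=\partial_\xi$. A dot on a function of $r$
denotes the action of $M$. Differentiating (\ref{coord}) gives
$\partial_r=e_0+e_r$ and shows that $e_0$ is the vector field
\begin{equation}
T=\partial_u-aM-a'\partial_\theta ,
\end{equation}
which commutes with $M$. The inverse metric is
$\partial_r^2-2T\partial_r+r^{-2}\partial_\theta^2$, the volume element is
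$r\,du\,dr\,d\theta$, and $\operatorname{div}T=-a$. It follows that
\begin{align}
{\cal P}\equiv r^2P_\epsilon&=2r\partial_u(M+\tfrac12)-M^2
-(\partial_\theta+i\beta)^2+\dot\beta+r{\cal R}+m^2r^2,\label{P}\\
{\cal R}&=-2\,[\,aM+a'(\partial_\theta+i\beta)\,](M+\tfrac12)-ia'\dot\beta .
\label{R}
\end{align}
The acceleration enters only through ${\cal R}$. This operator contains no
$u$ derivative, and it changes the angular momentum by exactly one unit.

Fix $0<\lambda<1$ and put $\delta=(1-\lambda)/4$. We call a smooth complex
function $\beta(r)$ \emph{admissible} if it vanishes near $r=0$ and
\begin{equation}
|\beta|\le\lambda,\qquad|M^i\beta|\le\eta\quad(i=1,2,3),
\label{adm}
\end{equation}
where $\eta>0$ will be chosen small, depending only on $\lambda$. For
$\beta=\alpha h(r/\epsilon)$ this condition does not involve $\epsilon$.

We work in the bounded region
\begin{equation}
{\cal D}=\{\,u\ge u_-,\ \ u+R\ln(1+r/R)\le u_+\,\},
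\end{equation}
where $R>0$ is so small that $4R|a|\le1$ for $u_-\le u\le u_+$. The functions
$\phi$ to be estimated are smooth in $(u,r,\theta)$ up to $r=0$, are
independent of $\theta$ at $r=0$, and vanish for $u\le u_-$. This class is
preserved by $\partial_u$, $\partial_\theta$ and $M$.

Let $\|\cdot\|$ be the $L^2$ norm on ${\cal D}$ for the measure
$d\mu=e^{-2\gamma u}du\,d\xi\,d\theta$, with $\gamma\ge1$. Constants $C$ may
depend on $\lambda$, $m$, ${\cal D}$ and the worldline, but not on $\gamma$ or
on the admissible $\beta$. In an expression $C\eta$ the constant depends only
on $\lambda$. Writing $\phi=\sum_l\phi_le^{il\theta}$ and
$\phi_\perp=\phi-\phi_0$, we measure solutions and sources by
\begin{equation}
|\phi|_X=\|r^{1-\delta}\phi_0\|+\|\phi_\perp\|,\qquad
|F|_Y=\|r^{-1}F_0\|+\|r^{-\delta}F_\perp\|,
\end{equation}
\begin{equation}
E(\phi)=\sum_{i\le2}|M^i\phi|_X+\sum_{i\le1}\|M^i\partial_\theta\phi\|,
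\qquad S(F)=|F|_Y+|MF|_Y .
\end{equation}

Four elementary facts will be used. First, since $r$ is bounded on ${\cal D}$,
\begin{equation}
|re^{\pm i\theta}\phi|_Y+|r^2\phi|_Y\le C|\phi|_X .
\label{XY}
\end{equation}
Second, let $(M+\nu)^{-1}$ be the operator that integrates outward from $r=0$,
with kernel $\exp(-\int_{\xi'}^\xi\nu)$ for $\xi'<\xi$. By Young's inequality,
\begin{equation}
\|r^{-\sigma}(M+\nu)^{-1}g\|\le
\frac{\|r^{-\sigma}g\|}{\sigma+\inf\operatorname{Re}\nu}
\label{volt}
\end{equation}
whenever the denominator is positive. Third, if $Q\ge0$ vanishes at $u=u_-$
and like a power of $r$ at $r=0$, then
\begin{equation}
\int MQ\,d\mu\ge0,\qquad\int KQ\,d\mu\ge4\gamma\int rQ\,d\mu
\quad\text{for }K=2rT-M\text{ or }2r\partial_u-M .
\label{flux}
\end{equation}
Indeed, these three vector fields increase $u+R\ln(1+r/R)$, so the boundary
terms are nonnegative. The divergence with respect to $d\mu$ is zero for $M$
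and $-4\gamma r$ for both choices of $K$, because $a''=-a$. Fourth, since
$\delta\le1/2$,
\begin{equation}
\|r^\delta g\|\le\gamma^{-\delta}\,\|(1+\gamma r)^{1/2}g\| .
\label{gain}
\end{equation}

\subsection{Raising the low partial waves}

Let ${\cal P}\phi=F$ and $G=F-r{\cal R}\phi-m^2r^2\phi$. Each partial wave
obeys an equation of the form
\begin{equation}
2r\partial_u(M+\tfrac12)\,b-M^2b+V(r)\,b=g ,
\label{mode}
\end{equation}
with $b=\phi_l$, $g=G_l$ and $V=(l+\beta)^2+\dot\beta$. For complex $\beta$
the centrifugal barrier of the lowest waves is too weak for a positive energy
estimate. We raise it by Darboux transformations \cite{crum}, written so that
they contain no time derivative. A related device, in which the $s$ wave of a
two-dimensional wave equation is replaced by a derived quantity with better
estimates, appears in Ref.~\cite{gautam}.

Suppose that $V=\nu^2+\dot\nu$, so that $M^2-V=(M+\nu)(M-\nu)$, and that $\nu$
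equals an integer $k\ge0$ near $r=0$. Suppose also that $b$ is smooth up to
$r=0$, and that $b=O(r)$ if $k\ge1$. Define
\begin{equation}
b^+=(M+\nu+1)^{-1}(M-\nu)\,b,\qquad q=(M+\nu)^{-1}g,\qquad y=b+b^+ .
\label{darboux}
\end{equation}
Both $b^+$ and $q$ are smooth and $O(r)$. The first definition is equivalent
to each of
\begin{gather}
(M+\nu+1)\,y=(2M+1)\,b,\qquad(M-\nu)\,y=(2M+1)\,b^+,\label{id1}\\
M(b-b^+)=\nu b+(\nu+1)\,b^+ .\label{id2}
\end{gather}
Since $r(M+\nu+1)=(M+\nu)r$, the first identity turns (\ref{mode}) into
$(M+\nu)[\,r\partial_uy-(M-\nu)b\,]=g$. The bracket is $O(r)$, so there is no
integration constant and
\begin{equation}
r\partial_uy=(M+\nu+1)\,b^++q .
\label{first}
\end{equation}
Apply $M-\nu-1$ to this equation and use the second identity in (\ref{id1}).
One finds that $b^+$ solves (\ref{mode}) with
\begin{equation}
V^+=(\nu+1)^2-\dot\nu,\qquad g^+=g-(2\nu+1)\,q .
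\label{partner}
\end{equation}
The same identity and (\ref{first}) also give the transport equation
\begin{equation}
(2r\partial_u-M+\nu)\,y=(2\nu+1)\,b^++2q ,
\label{transport}
\end{equation}
which will allow us to recover $b$ from $b^+$.

For $|l|\le2$ we perform this step $3-|l|$ times, obtaining a chain
$\phi_l=b_l^{(0)},b_l^{(1)},\dots,b_l^{(3-|l|)}$. We must check that a
suitable $\nu$ exists at every step. Call a function \emph{small} if it
vanishes near $r=0$ and is bounded by $C\eta$ together with its first two $M$
derivatives. Put $s_l=1$ for $l\ge0$ and $s_l=-1$ for $l<0$. We claim that the
potential for $b_l^{(p)}$ is
\begin{equation}
V=\nu_0^2+e,\qquad\nu_0=|l|+p+s_l\beta,\qquad e\ \text{small}.
\label{claim}
\end{equation}
For $p=0$ this holds with $e=\dot\beta$.

In the step with $l=p=0$, which we call \emph{exceptional}, we have
$V=\beta^2+\dot\beta$, and $\nu=\beta$ is an exact solution. In every other
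step $\operatorname{Re}\nu_0\ge4\delta$. We then put $\nu=\nu_0+d$ and solve
\begin{equation}
\dot d+(2\nu_0+d)\,d=e-s_l\dot\beta
\end{equation}
with $d=0$ near $r=0$. As long as $|d|\le\delta$, integration gives
$|d|\le\sup|e-s_l\dot\beta|/7\delta\le C\eta$. For small $\eta$ the solution
therefore exists for all $r$, and $\operatorname{Re}\nu\ge3\delta$. The
equation shows that $d$ and $\dot d$ are small. In both cases (\ref{partner})
yields (\ref{claim}) for $p+1$.

The exceptional step is the only place where the value of the contact term
matters. Without that term, a thin shell of flux would give
$\nu=\alpha\tanh[\alpha\ln(r/\epsilon)]$ for $r>\epsilon$. The expansion of
this function contains the familiar powers of $\ln\epsilon$, and its poles
approach $\alpha=0$ as the cutoff is removed.

Let $\Psi$ be obtained from $\phi$ by replacing each $\phi_l$ with $|l|\le2$
by the last member of its chain, and let $\tilde G$ be obtained from $G$ in
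the same way. Then $\Psi=O(r)$, and $\Psi_l$ solves (\ref{mode}) with source
$\tilde G_l$ and potential
\begin{equation}
\tilde V_l=(n_l+s_l\beta)^2+e_l,\qquad n_l=\max(3,|l|),
\label{Vtilde}
\end{equation}
where $e_l$ is small, uniformly in $l$. We write $\tilde V$ and $n$ for the
operators that multiply the $l$th wave by $\tilde V_l$ and $n_l$.

\subsection{A cutoff independent estimate}

Put $S=S(F)$ and introduce the finite quantity
\begin{equation}
{\cal N}=E(\phi)+\sum_{|l|\le2}\ \sum_{p=1}^{3-|l|}\ \sum_{i\le2}
\|M^ib_l^{(p)}\| .
\end{equation}
By (\ref{XY}), $|G|_Y\le C(S+{\cal N})$. We apply (\ref{volt}) along each
chain, with $\sigma=1$ for $l=0$ and $\sigma=\delta$ otherwise, and use
$Mq=g-\nu q$. Every $q$ of the $l$th chain then satisfies
\begin{equation}
|qe^{il\theta}|_Y+|Mq\,e^{il\theta}|_Y\le C(S+{\cal N}).
\label{qbound}
\end{equation}
Moreover, (\ref{id2}) shows that $\Psi-\phi$, which contains only the waves
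$|l|\le2$, is better by one derivative than $\phi$:
\begin{equation}
\sum_{i\le3}|M^i(\Psi-\phi)|_X\le C{\cal N}.
\label{smoother}
\end{equation}

Restoring the acceleration terms, the equation for $\Psi$ reads
\begin{gather}
2rT(M+\tfrac12)\Psi-M^2\Psi+\tilde V\Psi=H,\label{Psi}\\
H=F-m^2r^2\phi+(\tilde G-G)+r{\cal R}(\Psi-\phi)
+ira'(2\beta M+\beta+\dot\beta)\Psi .\nonumber
\end{gather}
From (\ref{XY}), (\ref{partner}), (\ref{qbound}) and (\ref{smoother}) we get
\begin{equation}
\|r^{-\delta}H\|+\|r^{-\delta}MH\|\le C(S+{\cal N}).
\label{Hbound}
\end{equation}

We now use a multiplier of the Dafermos-Rodnianski type \cite{dr}, after one
radial commutation. Put $w=(M+\frac12)\Psi$ and $W=(M+\frac32)w$. Applying
$M+\frac12$ to (\ref{Psi}) gives
\begin{equation}
2rTW-M^2w+\tilde Vw=(M+\tfrac12)H-\dot{\tilde V}\Psi .
\label{w}
\end{equation}
Multiply by $\overline W$, take the real part and integrate. For the first two
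terms one has
\begin{equation}
\operatorname{Re}\,[(2rTW-M^2w)\overline W]
=\tfrac12(2rT-M)|W|^2+\tfrac32|Mw|^2+\tfrac98M|w|^2 .
\label{kin}
\end{equation}
The potential contributes, in the $l$th wave,
\begin{equation}
\tfrac12M\big(\operatorname{Re}\tilde V_l\,|w_l|^2\big)
+\operatorname{Re}\big(\tfrac32\tilde V_l-\tfrac12\dot{\tilde V}_l\big)|w_l|^2
-\operatorname{Im}\tilde V_l\,\operatorname{Im}\big(w_l\overline{Mw_l}\big).
\label{pot}
\end{equation}

Let $c=n_l+s_l\operatorname{Re}\beta$, so that $c\ge2$ and $c\ge2n_l/3$. Since
$|\operatorname{Im}\beta|\le1$,
\[
\operatorname{Re}\tilde V_l\ge\tfrac34c^2-C\eta,\qquad
|\operatorname{Im}\tilde V_l|\le2c+C\eta,\qquad
|\dot{\tilde V}_l|\le C\eta\,n_l .
\]
By (\ref{flux}), the total derivatives in (\ref{kin}) and (\ref{pot})
contribute at least $2\gamma\|r^{1/2}W\|^2$. With $A=|Mw_l|$ and $B=|w_l|$,
the remaining terms are bounded below, up to an error
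$C\eta(A^2+n_l^2B^2)$, by
\begin{equation}
\tfrac32A^2+\tfrac98c^2B^2-2cAB\ \ge\ \tfrac12A^2+\tfrac18c^2B^2\ \ge\
\tfrac12A^2+\tfrac1{18}n_l^2B^2 .
\end{equation}

The last term of (\ref{w}) produces an error of the same size, because
$\|n\Psi\|\le2\|nw\|$ by (\ref{volt}). We now fix $\eta$ so small that these
errors are absorbed. Then
\[
\gamma\|r^{1/2}W\|^2+\|Mw\|^2+\|nw\|^2
\le C\,\|r^{-\delta}(M+\tfrac12)H\|\,\|r^\delta W\| .
\]
The left side dominates $\|W\|^2$ up to a constant. Hence (\ref{gain}),
(\ref{Hbound}) and (\ref{volt}) give
\begin{equation}
\sum_{i\le2}\|M^i\Psi\|+\sum_{i\le1}\|M^i\partial_\theta\Psi\|
\le C\gamma^{-\delta}(S+{\cal N}).
\label{Psibound}
\end{equation}

It remains to descend the chains. Take $\sigma=1-\delta$ in the exceptional
step and $\sigma=0$ in the others, so that
$\sigma+\operatorname{Re}\nu\ge3\delta$ in all cases. Multiplying
(\ref{transport}) by $r^{2\sigma}\bar y$ and using (\ref{flux}), we obtain
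\[
2\gamma\|r^{\sigma+1/2}y\|^2+3\delta\|r^\sigma y\|^2
\le C\|b^+\|\,\|r^\sigma y\|+C\|r^{-\delta}q\|\,\|r^{\sigma+\delta}y\| .
\]
By (\ref{gain}) and (\ref{qbound}) this implies
$\|r^\sigma y\|\le C\|b^+\|+C\gamma^{-\delta}(S+{\cal N})$. Since $b=y-b^+$,
Eq.~(\ref{id2}) then gives
\[
\sum_{i\le2}\|r^\sigma M^ib\|\le C\sum_{i\le2}\|M^ib^+\|
+C\gamma^{-\delta}(S+{\cal N}).
\]
Starting from (\ref{Psibound}) and applying this at most three times in each
chain, we arrive at ${\cal N}\le C\gamma^{-\delta}(S+{\cal N})$. For large
$\gamma$ the last term can be absorbed. Recalling that
$(M-\beta)\phi_0=(M+\beta+1)b_0^{(1)}$, we conclude that
\begin{equation}
E(\phi)+\|(M-\beta)\phi_0\|\le C\gamma^{-\delta}\,S({\cal P}\phi)
\label{main}
\end{equation}
for all $\gamma\ge\gamma_0$. Both $C$ and $\gamma_0$ are the same for all
admissible $\beta$.

\subsection{Higher derivatives and several solenoids}

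Let $Z=(\partial_u,\partial_\theta,M)$, and put
$E_k=\sum_{|I|\le k}E(Z^I\phi)$ and $S_k=\sum_{|I|\le k}S(Z^IF)$. Let
$E_k^{\rm tan}$ be the part of $E_k$ in which $Z^I$ contains no factor $M$.
From now on we assume that $\phi=0$ for $r\ge R$. Constants $C_k$ may also
depend on finitely many of the numbers $\sup|M^i\beta|$, which for a given
profile are independent of $\epsilon$.

If $Z^I$ contains no $M$, the commutator $[{\cal P},Z^I]$ is a sum of terms
$r\tilde{\cal R}Z^J$ with $|J|<|I|$. Here $\tilde{\cal R}$ is (\ref{R}) with
$a$ replaced by one of its derivatives. By (\ref{XY}) the $S$ norm of such a
term, applied to $\phi$, is at most $C_kE_k$ when $|I|\le k$. Thus
(\ref{main}) gives
\begin{equation}
E_k^{\rm tan}\le C_k\gamma^{-\delta}(S_k+E_k).
\label{tan}
\end{equation}

The derivatives that occur in $E_k$ but not in $E_k^{\rm tan}$ are
$M^3Z^J\phi$ with $|J|\le k-1$. The coefficient of $M^2$ in ${\cal P}$ is
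$-(1+2ra)$, and $1+2ra\ge1/2$ for $r\le R$. Solve the equation for $M^2\phi$
and apply $M$. This expresses $M^3\phi$ through $F$, $MF$ and the derivatives
occurring in $E_1^{\rm tan}$. The coefficients and their $Z$ derivatives have
the form $c_1(r)+rc_2(u,r,\theta)$ with $c_1,c_2$ bounded, so they act
boundedly in the norm $|\cdot|_X$. Applying $Z^J$ and using induction on the
number of factors $M$ in it, we find $E_k\le C_k(E_k^{\rm tan}+S_k)$. For
$\gamma$ large, depending on $k$, this and (\ref{tan}) yield
\begin{equation}
E_k+\sum_{p\le k}\|(M-\beta)\,\partial_u^p\phi_0\|\le C_kS_k ,
\label{high}
\end{equation}
where the second term comes from applying (\ref{main}) to $\partial_u^p\phi$.

We return to $N$ lines. Fix $\lambda$, $h$ and a closed polydisc ${\cal A}$
centered at $\alpha=0$ on which all the $\beta_j$ are admissible. Call a point
of $\Omega$ \emph{good} if every derivative of $\phi_\epsilon$ is bounded near
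it, uniformly for $\alpha\in{\cal A}$ and small $\epsilon$. Points earlier
than $\operatorname{supp}f$ are good. To prove that all points are good, it
suffices to assume this for $t<t_*$ and to extend it to a slightly later time.
Let $p_j$ be the point of $\Gamma_j$ at time $t_*$, let $u_j^*$ be its proper
time, and let $J_j=\{u_j\ge u_j^*\}$ be its closed future cone.

Consider first a point with $t\ge t_*$ lying outside all the $J_j$. For small
$\tau>0$, the past cone of a slightly later point, truncated at $t=t_*-\tau$,
does not meet the lines. On that compact set the coefficients of $P_\epsilon$
are independent of small $\epsilon$, and the Cauchy data on its base are
uniformly bounded. The ordinary energy estimates show that the point is good.

Next consider a neighborhood of $p_j$. Choose $u_-<u_j^*$ so that
$\phi_\epsilon=0$ for $u_j\le u_-$. Take $R$ so small that $4R|a|\le1$ on the
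tube $\{r_j\le R,\ u_-\le u_j\le u_j^*+R\}$, and that this tube meets neither
$\Gamma_i$ nor $J_i$ for $i\ne j$. On the tube,
$\Lambda=\sum_{i\ne j}\alpha_i\theta_i$ has a smooth single-valued branch. For
small $\epsilon$, the function $e^{i\Lambda}\phi_\epsilon$ solves there the
equation with the $j$th solenoid alone.

Let $\chi(r)$ be smooth, equal to $1$ for $r\le R/2$ and to $0$ for $r\ge R$.
We apply (\ref{high}) to $\chi e^{i\Lambda}\phi_\epsilon$, with
$u_+=u_j^*+R/4$. The source is
\[
F=r^2\chi e^{i\Lambda}f+[{\cal P},\chi]\,e^{i\Lambda}\phi_\epsilon .
\]
The commutator is supported in $R/2\le r\le R$. In that part of ${\cal D}$ one
has $u\le u_+-R\ln(3/2)<u_j^*$, so it is a compact set lying outside all the
cones, and its points are already known to be good. Every $S_k$ is therefore
uniformly bounded. By (\ref{high}) and Sobolev's inequality, all points of
$\Omega$ near $p_j$ are good.

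For small $\tau$, these neighborhoods of the $p_j$ contain the sets
$J_j\cap\{t\le t_*+\tau\}$. This completes the extension, and all points of
$\Omega$ are good. The commutator above is then bounded for any choice of
$u_+$. Consequently the left side of (\ref{high}) is uniformly bounded in a
thin tube around any compact segment of any line.

\subsection{Removal of the cutoff and summation of the series}

Admissibility can be arranged in two ways. For an arbitrary profile it holds
on a sufficiently small polydisc. Alternatively, given $\lambda<1$, we may use
the stretched profile $h_L(r)=h(r^{1/L})$. Since
$\sup|M^ih_L|=L^{-i}\sup|M^ih|$, for large $L$ condition (\ref{adm}) holds on
the whole polydisc $|\alpha_j|\le\lambda$.

In either case, the bounds just proved allow us to use the theorems of Montel
and Arzel\`a-Ascoli. Every sequence $\epsilon\to0$ has a subsequence along
which $\phi_\epsilon$ converges in $C^\infty(\Omega)$, locally uniformly for
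$\alpha$ in the interior of ${\cal A}$. The limit $\phi$ is holomorphic in
$\alpha$, solves (\ref{KG}), and is supported in the causal future of
$\operatorname{supp}f$.

Let all $\alpha_j$ be real and positive, and put $v=\chi e^{i\Lambda}\phi$
near a segment of $\Gamma_j$. By (\ref{high}) and Fatou's lemma, all
$Z^Iv_\perp$ and all $(M-\alpha_j)\partial_u^pv_0$ belong to
$L^2(du\,d\xi\,d\theta)$. Since $v_0$ vanishes for $r\ge R$,
\begin{equation}
v_0(\xi)=-\int_\xi^\infty e^{-\alpha_j(\xi'-\xi)}\,
[(M-\alpha_j)v_0](\xi')\,d\xi' .
\end{equation}
As $\alpha_j>0$, Young's inequality shows that $\partial_u^pv_0$, and hence
$M\partial_u^pv_0$, is square integrable as well. Thus all derivatives of $v$
of order at most one in each of $u,\xi,\theta$ are square integrable. Their
norms on a unit cube control the supremum of $v$ on it, so $v\to0$ uniformly
as $r\to0$.

The spacetime volume element is $r^2du\,d\xi\,d\theta$. Near the segment,
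$\rho$ is comparable to $r$ and $|D\phi|\le Cr^{-1}(|v|+|Zv|)$. Therefore
$\phi$ is a regular retarded solution with the properties listed in (iii).
Using the stretched profiles, we obtain such a solution for every
$\alpha\in(0,1)^N$.

To prove uniqueness, apply this existence result to the time reversed
worldlines, and return to the potential (\ref{D}) by a real gauge
transformation. For each $g\in C_c^\infty(\Omega)$ this gives a solution
$\psi$ of (\ref{KG}) with source $g$, supported in the causal past of
$\operatorname{supp}g$, with $\psi/\rho$ and $D\psi$ square integrable on
bounded sets.

Now let $\phi$ be a regular retarded solution with $f=0$. Let $\zeta$ be a
smooth function of $\rho/\tau$ that vanishes for $\rho\le\tau$ and equals $1$
for $\rho\ge2\tau$. The supports of $\phi$ and $\psi$ meet in a bounded set
${\cal B}$, and for real $\alpha$ the operator in (\ref{KG}) is symmetric.
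Testing the equation for $\phi$ against $\zeta\psi$ gives, for small $\tau$,
\begin{align}
\Big|\int\phi\,\bar g\,\Big|
&=\Big|\int\phi\;\overline{2\,\partial^\mu\zeta\,D_\mu\psi
+(\partial^\mu\partial_\mu\zeta)\,\psi}\,\Big|\nonumber\\
&\le\frac C\tau\,\|\phi\|_{L^2({\cal B}_\tau)}\,
\big\|\,|D\psi|+|\psi|/\rho\,\big\|_{L^2({\cal B}_\tau)},
\end{align}
where ${\cal B}_\tau={\cal B}\cap\{\rho\le2\tau\}$. The first norm is
$O(\tau)$ because $\phi$ is bounded, and the second tends to zero. Hence
$\phi=0$.

Any two subsequential limits, whatever their profiles, must therefore agree
for small positive $\alpha_j$. Being holomorphic, they agree on the
intersection of their polydiscs. Letting $\lambda\to1$, we see that they are
all restrictions of one function $\phi(\alpha)$, holomorphic for
$\max_j|\alpha_j|<1$ with values in $C^\infty(\Omega)$.

It follows that for every profile the whole family $\phi_\epsilon$ converges
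to $\phi$ near $\alpha=0$. By Cauchy's formula each $\phi_{{\bf n},\epsilon}$
converges to the corresponding Taylor coefficient of $\phi$, which proves (i).
The Taylor series of $\phi$ converges absolutely on the unit polydisc, which
proves (ii). For $\alpha\in(0,1)^N$ we have identified its sum with the unique
regular retarded solution, which proves (iii).

\section{RELATION TO THE FIELD THEORETICAL APPROACH}

For real fluxes and $\epsilon>0$, a charged scalar field quantized in the
background (\ref{reg}) has the commutator
\begin{equation}
[\varphi(x),\varphi^\dagger(x')]
=-i\,\big[\,G_\epsilon(x,x')-\overline{G_\epsilon(x',x)}\,\big],
\end{equation}
where $G_\epsilon$ is the retarded propagator of $P_\epsilon$. Smear this
relation with test functions supported in $\Omega$. By the theorem, each order
of its expansion has a limit as $\epsilon\to0$. For $0<\alpha_j<1$ the
renormalized series converges to the commutator of the field that vanishes on
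the moving solenoids. In particular, this function requires no counterterm
involving the acceleration or the position of another solenoid, and no
correction to (\ref{contact}) of higher order in the flux.

The term (\ref{contact}) inserts $\varphi^\dagger\varphi$ along each
worldline. It is the external field analogue of the bilinear on the conformal
Wilson lines of Ref.~\cite{as}, whose two fixed points have opposite signs of
this coupling. In our parametrization the attractive sign corresponds to
$\alpha_j<0$. Statements (i) and (ii) therefore cover both signs, chosen
independently on each line.

When the seagull term and the delta potential are regularized separately,
their cutoffs must be adjusted to each other \cite{gmrs,hagen}. In (\ref{reg})
this adjustment is made once for all orders, by the factorization
$M^2-\beta^2-\dot\beta=(M+\beta)(M-\beta)$.

\section{CONCLUSIONS}

We have shown that the critical contact interaction renormalizes relativistic
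scalar AB scattering to all orders, for any finite set of solenoids in
arbitrary smooth motion without collisions. The renormalized Born series
converges, and its sum is the exact retarded propagator for all fluxes below
one quantum. This range does not depend on the number of solenoids, on their
distances and accelerations, or on the mass of the particle. It cannot be
enlarged, even for one solenoid at rest.

The result concerns waves emitted and detected in bounded regions of
spacetime, of arbitrary size. We have not studied the limit of infinite times,
which would be needed to obtain on-shell amplitudes and pair production rates
for general motions. The gauge field was external throughout, so the vacuum
polarization and vertex corrections of the dynamical Chern-Simons theory
\cite{gmrs} are not included.

\end{document}
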